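\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,geometry,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zp}{\Z/p\Z}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eig}{eig}

\title[Characters and Grothendieck rings of towers of GWAs]{Characters and the
Grothendieck ring of a tower of generalized Weyl algebras on a finite orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

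\begin{document}

\begin{abstract}
Hartwig and Rosso found a presentation and a basis for the Grothendieck ring of
weight modules, supported on an orbit of size $p$, over a tower of generalized
Weyl algebras. We give a short proof of their theorem. It rests on the
observation that the dimension vector of a module and the nonzero eigenvalues of
$X^p$ and $Y^p$ are multiplicative under tensor products and determine the class
of the module. The proof uses no classification of modules and decomposes no
tensor products.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{generalized Weyl algebra (GWA)}, in the sense of Bavula \cite{Bav}, is
built from a ring $R$, an automorphism $\sigma$ of $R$ and a central element
$t\in R$. Keeping $R$ and $\sigma$ fixed and letting $t$ vary produces a tower of
algebras $A(t)$. For commutative $R$, Hartwig and Rosso \cite{HR1} showed that
tensoring over $R$ takes weight modules over $A(t)$ and $A(t')$ to a weight
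module over $A(tt')$. The Grothendieck groups of the tower therefore add up to a
ring, one for each orbit of $\sigma$ on the maximal ideals of $R$.

Infinite orbits were treated in \cite{HR1} and finite orbits in \cite{HR2}. The
main result of the second paper, \cite[Theorem 4.3]{HR2}, describes the ring by
twelve families of relations and gives a basis of monomials. Its proof, which is
the only one we know of, starts from the classification of weight modules by
Drozd, Guzner and Ovsienko \cite{DGO}. Six lemmas then decompose tensor products
by explicit changes of basis. These feed into an induction on $\deg t$ which
proves generation, into the verification of the relations, and into the proof of
linear independence.

In this paper we prove the same statement, Theorem \ref{thm:main} below, without
the classification, the decompositions or the induction on $\deg t$. We attach to
a module a \emph{character}, made of its dimension vector and the nonzero
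eigenvalues of the two operators that go once around the orbit. It is visibly
multiplicative, and a short trace computation shows that it determines the class
of the module. The relations then become statements about arcs of a circle, and
the basis can be read off from the characters of the generators. The only result
we quote is the linear independence of the traces of simple modules over an
algebra.

Several ideas here have earlier sources. The rewriting of monomials in the last
step of the proof is that of \cite{HR2}, with the case analysis spelled out.
Supports are also used there in checking relations, and weight modules are
related to quiver representations in \cite[\S 2.2]{HR2}. Our character is modeled
on the theorem of Le Bruyn and Procesi \cite{LP} that traces along oriented
cycles generate the invariants of quiver representations. Kinser \cite{Kin} uses
other multiplicative invariants, the rank functions, to study tensor products of
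quiver representations without changing bases. We need no result from \cite{LP}
or \cite{Kin}.

The remaining sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:background} defines the Grothendieck ring and fixes
conventions for the cyclic order.
\item Section \ref{sec:characters} introduces the character and proves its two
properties.
\item Section \ref{sec:presentation} proves the presentation and recovers the
simple modules from it.
\end{itemize}

\subsection{Future Directions}
Hartwig and Rosso ask in \cite[\S 1.1]{HR2} about towers of rank $2$ on a torus
orbit, where they point to the lack of a classification of simple modules as an
obstacle. It would be interesting to try characters in that setting. The split
Grothendieck ring needs other tools, since characters do not detect extensions.

\section{Background and Notation}\label{sec:background}

\subsection{Weight modules and the Grothendieck ring}
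We work in the setting of \cite[\S 4]{HR2}. Fix an integer $p\ge1$ and put
$q=e^{2\pi\sqrt{-1}/p}$. Let $R=\C[z,z^{-1}]$, with the automorphism
$\sigma(z)=q^{-1}z$. The indices $i,j,k,\ell$ range over $\Zp$. Write
$t_k=z-q^k$, let $\omega$ be the orbit formed by the maximal ideals $(t_k)$, and
let $\sfM$ be the multiplicative monoid generated by the $t_k$.

\begin{Definition}
For $t\in\sfM$, the GWA $A(t)$ is generated over $R$ by $X$ and $Y$, with
relations
\begin{equation}\label{eq:gwa}
Xr=\sigma(r)X,\qquad Yr=\sigma^{-1}(r)Y,\qquad YX=t,\qquad XY=\sigma(t)
\qquad(r\in R).
\end{equation}
By a \emph{weight module} we always mean one supported on $\omega$ with
finite-dimensional weight spaces. That is, it is a finite-dimensional
$A(t)$-module $V=\bigoplus_k V_k$ such that $z$ acts on $V_k$ by $q^k$.
\end{Definition}

In view of \eqref{eq:gwa}, a weight module amounts to spaces $V_k$ and linear maps
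$X\colon V_k\to V_{k+1}$ and $Y\colon V_{k+1}\to V_k$ satisfying
\begin{equation}\label{eq:edge}
YX|_{V_k}=t(q^k)\,\mathrm{Id},\qquad XY|_{V_{k+1}}=t(q^k)\,\mathrm{Id}.
\end{equation}
If $V$ and $W$ are weight modules over $A(t)$ and $A(t')$, their tensor product is
given by
\begin{equation}\label{eq:tensor}
(V\otimes_R W)_k=V_k\otimes_\C W_k,\qquad
X(v\otimes w)=Xv\otimes Xw,\qquad Y(v\otimes w)=Yv\otimes Yw.
\end{equation}
It satisfies \eqref{eq:edge} for $tt'$. Like the tensor product of vector spaces,
this operation is associative, commutative and exact in each variable. Its unit
is the $A(1)$-module in which every $V_k$ is $\C$ and all the maps between weight
spaces are the identity.

\begin{Definition}
Let $\scA_t$ be the complexified Grothendieck group of weight modules over
$A(t)$. The \emph{Grothendieck ring} of the tower is the commutative
$\sfM$-graded algebra
\[
\scA(\omega,\sfM)=\bigoplus_{t\in\sfM}\scA_t,\qquad [V][W]=[V\otimes_R W].
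\]
\end{Definition}

Weight modules have finite length and are closed under subquotients, so the
classes of the simple ones form a basis of $\scA_t$. We will combine this with
the following textbook consequence of the density theorem.

\begin{Theorem}[{\cite[Theorem 2.17(i)]{EGH}}]\label{thm:traces}
Let $A$ be a unital associative $\C$-algebra. The functions $a\mapsto\tr(a|_S)$ on
$A$, for pairwise non-isomorphic finite-dimensional simple $A$-modules $S$, are
linearly independent.
\end{Theorem}

\subsection{Arcs and breaks}
Chains of inequalities in $\Zp$ refer to the cyclic order and go around the circle
at most once. Precisely, a chain holds if its terms can be represented by integers
which satisfy it, with the last exceeding the first by at most $p$. For $i\ne j$
the \emph{arc} $(i,j]$ is $\{i+1,i+2,\dots,j\}$, and we put $(i,i]=\Zp$. We write
$\one_I$ for the indicator function of $I\subseteq\Zp$, and $\one$ for the
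constant function $1$.

\begin{Definition}
An index $k$ is a \emph{break} of $t\in\sfM$ if $t(q^k)=0$. A \emph{$t$-arc} is an
arc $(i,j]$ such that $i$ is a break of $t$ and $j$ is the next break, where $j=i$
if $t$ has only one break.
\end{Definition}

For $t\neq1$ the $t$-arcs partition $\Zp$. By \eqref{eq:edge}, $X$ and $Y$ are
bijections between $V_k$ and $V_{k+1}$ whenever $k$ is not a break. In particular,
$\dim V_k$ is constant on each $t$-arc.

\section{Characters of weight modules}\label{sec:characters}

Let $G$ be the group algebra of $\C^\times$, with basis $\gen{\xi}$,
$\xi\in\C^\times$, and product $\gen{\xi}\gen{\xi'}=\gen{\xi\xi'}$. For an
endomorphism $f$ of a finite-dimensional space, put
$\eig(f)=\sum_\lambda\gen{\lambda}\in G$, where $\lambda$ runs over the
\emph{nonzero} eigenvalues of $f$, counted with algebraic multiplicity. Let $F$ be
the algebra of functions $\Zp\to\C$ under pointwise multiplication.

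\begin{Definition}
The \emph{character} of a weight module $V$ is the element
\[
\chi(V)=\Big((\dim V_k)_{k},\ \eig(X^p|_{V_0}),\ \eig(Y^p|_{V_0})\Big)
\]
of the product algebra $F\times G\times G$.
\end{Definition}

\begin{Lemma}\label{lem:chi}
The character defines an algebra homomorphism
$\chi\colon\scA(\omega,\sfM)\to F\times G\times G$ whose restriction to each
$\scA_t$ is injective.
\end{Lemma}

\begin{proof}
Dimensions and multiplicities of eigenvalues are additive in short exact
sequences. The eigenvalues of $f\otimes g$ are the pairwise products of those of
$f$ and $g$, so $\eig(f\otimes g)=\eig(f)\eig(g)$. By \eqref{eq:tensor}, $\chi$ is
therefore a homomorphism.

By Theorem \ref{thm:traces}, the linear map $\scA_t\to A(t)^*$ sending $[V]$ to
$a\mapsto\tr(a|_V)$ is injective. So it suffices to show that, for each
$a\in A(t)$, the number $\tr(a|_V)$ is a linear function of $\chi(V)$. By
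\eqref{eq:gwa}, we may take $a$ to be $r$, $rX^n$ or $rY^n$, with $r\in R$ and
$n\geq1$.

First, $\tr(r|_V)=\sum_k r(q^k)\dim V_k$. Next, $rX^n$ maps $V_k$ to $V_{k+n}$, so
it has trace zero unless $n=mp$ for some $m\geq 1$. In that case the identity
$\tr(fg)=\tr(gf)$, applied to $X\colon V_k\to V_{k+1}$ and
$X^{n-1}\colon V_{k+1}\to V_k$, shows that $\tr(X^n|_{V_k})$ does not depend on
$k$. Hence
\[
\tr(rX^{mp}|_V)=\Big(\sum_k r(q^k)\Big)\sum_\lambda\lambda^m,
\qquad\text{where }\eig(X^p|_{V_0})=\sum_\lambda\gen{\lambda}.
\]
This is linear in $\chi(V)$. The same argument applies to $rY^n$.
\end{proof}

\section{Presentation of the Grothendieck ring}\label{sec:presentation}

\begin{Definition}\label{def:generators}
Each row of the table below defines a weight module over $A(t)$ and names its
class. The module has a basis of vectors $e_k\in V_k$ for $k\in I$, and we set
$e_k=0$ for $k\notin I$. The action is
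\[
Xe_k=\alpha_ke_{k+1},\qquad Ye_{k+1}=\beta_ke_k,
\]
where $(\alpha_k,\beta_k)=(t(q^k),1)$ except as specified in the table. Here
$\xi\in\C^\times$ and $i\neq j$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l|l}
\text{class}&t&I&\text{special coefficients}&\text{character}\\ \hline
u_\xi&1&\Zp&(\alpha_0,\beta_0)=(\xi,\xi^{-1})&(\one,\gen{\xi},\gen{\xi^{-1}})\\
y_i&t_i&\Zp&(\alpha_i,\beta_i)=(1,0)&(\one,\gen{c_i},0)\\
y_i^*&t_i&\Zp&(\alpha_i,\beta_i)=(0,1)&(\one,0,\gen{1})\\
x_i&t_i&\Zp&(\alpha_i,\beta_i)=(0,0)&(\one,0,0)\\
x_{ij}&t_it_j&(i,j]&(\alpha_i,\beta_i)=(\alpha_j,\beta_j)=(0,0)&(\one_{(i,j]},0,0)
\end{array}
\]
\end{Definition}

In every row $\alpha_k\beta_k=t(q^k)$ for all $k$, so \eqref{eq:edge} holds. The
operators $X^p$ and $Y^p$ are the scalars $\prod_k\alpha_k$ and $\prod_k\beta_k$.
This gives the last column, with $c_i=\prod_{k\ne i}(q^k-q^i)\neq0$.

\begin{Remark}
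These are the generators of \cite[Definition 4.1]{HR2}, with the same
normalization. The words printed there for $x_{ij}$ and $x_{ji}$ should be read
with one letter fewer, so that the support ends at the next break, as the
definitions in \cite[\S 2.3]{HR2} require.
\end{Remark}

\begin{Theorem}[{Hartwig and Rosso \cite[Theorem 4.3]{HR2}}]\label{thm:main}
The classes $u_\xi$ $(\xi\in\C^\times)$, $x_i,y_i,y_i^*$ $(i\in\Zp)$ and $x_{ij}$
$(i\ne j)$ generate $\scA(\omega,\sfM)$ as a commutative $\C$-algebra, and the
following are defining relations. The two subscripts of a generator are always
distinct, and inequalities refer to the cyclic order.
\begin{enumerate}[{\rm (i)}]
\item $u_1=1$;
\item $u_\xi u_{\xi'}=u_{\xi\xi'}$;
\item $u_\xi x_i=x_i$;
\item $u_\xi x_{ij}=x_{ij}$;
\item $y_iy_j^*=x_ix_j=x_iy_j=x_iy_j^*=x_{ij}+x_{ji}$ for $i\ne j$;
\item $y_iy_i^*=x_iy_i=x_iy_i^*=x_i^2$;
\item $x_{ij}x_k=x_{ik}x_j+x_{kj}x_i$ for $i<k<j$;
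\item $x_{ij}x_{k\ell}=0$ for $i<j\le k<\ell\le i$;
\item $x_{ij}x_{k\ell}=x_{kj}x_ix_\ell$ for $i\le k<j\le\ell\le i$;
\item $x_{ij}x_{k\ell}=x_{k\ell}x_ix_j$ for $i\le k<\ell\le j\le i$;
\item $x_{ij}x_{k\ell}=x_{i\ell}x_kx_j+x_{kj}x_ix_\ell$ for $i<\ell<k<j\le i$;
\item $x_{ij}y_k=x_{ij}y_k^*=x_{ij}x_k$ for every $k$.
\end{enumerate}
Moreover, the following \emph{standard monomials} form a $\C$-basis of
$\scA(\omega,\sfM)$:
\begin{enumerate}[{\rm (1)}]
\item $x_{ij}\prod_{j\le k\le i}x_k^{a_k}$, with $i\neq j$ and $a_k\ge0$;
\item $x_i^a$, with $a>0$;
\item $u_\xi$;
\item $u_\xi\prod_k y_k^{a_k}$, with $a_k\geq0$ not all zero;
\item $u_\xi\prod_k (y_k^*)^{a_k}$, with $a_k\geq0$ not all zero.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Step 1: the standard monomials form a basis.}
Fix $t\in\sfM$. By Lemma \ref{lem:chi}, it is enough to show that the characters
of the standard monomials of degree $t$ are linearly independent, and that their
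span contains $\chi(V)$ for every weight module $V$ over $A(t)$.

For $t=1$ these monomials are the $u_\xi$, whose characters have independent
second coordinates. Since $Y=X^{-1}$, all $V_k$ have the same dimension and
$\chi(V)=\sum_\lambda\chi(u_\lambda)$, where $\lambda$ runs over the eigenvalues
of $X^p|_{V_0}$, with multiplicity.

Now let $t=\prod_k t_k^{d_k}\neq1$, and let $F_t\subseteq F$ be the space of
functions constant on each $t$-arc. Then $\chi(V)\in F_t\times G\times G$. In
degree $t$ there is exactly one monomial of type (1) or (2) for each $t$-arc $I$.
It is $x_i^{d_i}$ if $i$ is the only break. Otherwise it is
$x_{ij}\prod_k x_k^{a_k}$, where $I=(i,j]$ and $t=t_it_j\prod_k t_k^{a_k}$. The
remaining standard monomials of degree $t$ are $u_\xi\prod_k y_k^{d_k}$ and
$u_\xi\prod_k(y_k^*)^{d_k}$, for $\xi\in\C^\times$. With $c=\prod_k c_k^{d_k}\ne0$,
the characters of these three families are
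\[
(\one_I,0,0),\qquad(\one,\gen{c\xi},0),\qquad(\one,0,\gen{\xi^{-1}}).
\]
The first family is a basis of $F_t\times0\times0$. Modulo this subspace, the
other two form the natural basis of $G\times G$. Together they are a basis of
$F_t\times G\times G$, as needed.

\smallskip
\emph{Step 2: the relations hold.}
Each relation is homogeneous for the $\sfM$-grading, so by Lemma \ref{lem:chi} it
can be checked on characters. Relations (i) and (ii) are clear from the table.
Every monomial in (iii)--(xii) contains an $x_i$, an $x_{ij}$ or a product
$y_iy_j^*$, so the last two coordinates of its character vanish. The first
coordinate is found by replacing each $x_{ij}$ by $\one_{(i,j]}$ and every other
generator by $\one$. Then (iii), (iv), (vi) and (xii) become trivial, while (v) and
(vii) say that
\[
\Zp=(i,j]\sqcup(j,i]\qquad\text{and}\qquad(i,j]=(i,k]\sqcup(k,j].
\]
Relations (viii)--(xi) say that $(i,j]\cap(k,\ell]$ equals, respectively,
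\[
\emptyset,\qquad(k,j],\qquad(k,\ell],\qquad(i,\ell]\sqcup(k,j].
\]
All of these are true under the stated inequalities.

\smallskip
\emph{Step 3: the relations suffice.}
Let $\scB$ be the commutative algebra with the given presentation. Step 2 gives a
homomorphism $\scB\to\scA(\omega,\sfM)$. By Step 1, it is an isomorphism provided
that the standard monomials span $\scB$. We check this by the rewriting procedure
of \cite{HR2}.

First note that one of (viii)--(xi) applies to every product $x_{ij}x_{k\ell}$,
possibly after exchanging the factors. If the arcs $(i,j]$ and $(k,\ell]$ are
disjoint, it is (viii). Otherwise, walking backwards from a common point, we see
that one arc contains the first point of the other, say $k+1\in(i,j]$. Choose
integer representatives with $i\le k<j<i+p$ and $k<\ell<k+p$. Then (x), (ix) or
(xi) applies according as $\ell\le j$, $j<\ell\le i+p$ or $i+p<\ell$.

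Now consider a monomial in $\scB$ which has a factor with two subscripts. By (iv)
and (xii) we can delete each $u_\xi$ and turn each $y_k$ and $y_k^*$ into $x_k$.
Repeated use of (viii)--(xi) leaves a sum of monomials $x_{ij}\prod_k x_k^{a_k}$.
If one of these has $a_k>0$ for some $i<k<j$, then (vii) replaces it by two
monomials of the same form with shorter arcs. This process ends in a sum of
monomials of type (1).

Finally consider a monomial with no such factor. By (i) and (ii) it is of type (3),
(4) or (5), unless it contains some $x_i$ or some $y_iy_j^*$. Since
$y_iy_j^*=x_ix_j$ by (v) or (vi), we may assume that it contains $x_i$. Then (iii),
(v) and (vi) delete each $u_\xi$ and turn each $y_k$ and $y_k^*$ into $x_k$. The
result either is of type (2) or contains $x_ix_j=x_{ij}+x_{ji}$ with $j\ne i$, in
which case the previous paragraph applies.
\end{proof}

The argument of \cite{HR2} also identifies the standard monomials with simple
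modules. This fact, and with it the list of simple weight modules from \cite{DGO}
in the present setting, is now a consequence of the theorem.

\begin{Corollary}
The standard monomials are exactly the classes of the simple weight modules.
\end{Corollary}

\begin{proof}
A standard monomial of degree $t$ is the class of a tensor product $V$ of modules
from Definition \ref{def:generators}. The weight spaces of $V$ have dimension at
most one, so any nonzero submodule contains some nonzero $V_k$. For types (1) and
(2), the support of $V$ is a single $t$-arc, along which $X$ and $Y$ are
bijections between consecutive weight spaces. For types (3)--(5), $X$ or $Y$ is
invertible on $V$. In both cases $V_k$ generates $V$, so $V$ is simple. The
standard monomials thus form a basis contained in the basis of simple classes, and
the two bases coincide.
\end{proof}

\begin{Remark}
Step 1 also describes the ring without generators. Sending $a\in\scA_t$ to
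$\chi(a)\prod_kT_k^{d_k}$, where $t=\prod_kt_k^{d_k}$, embeds $\scA(\omega,\sfM)$
in the polynomial ring $(F\times G\times G)[T_0,\dots,T_{p-1}]$. The image consists
of the polynomials whose coefficient in each degree $t\ne1$ lies in
$F_t\times G\times G$ and whose constant term lies in the span of the elements
$(\one,\gen{\xi},\gen{\xi^{-1}})$.
\end{Remark}

\end{document}
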